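# Exact statistics of monitored many-body quantum systems: Large deviations in the space-time volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large-deviation principle for the Born probability of the measurement record of a monitored quantum circuit, in the joint limit of large size and long time. The speed is the space-time volume, and the result holds in every dimension and at every positive measurement rate. For measured boundaries it covers any gate distribution that forbids no transition, including deterministic gates. For noise with a density bounded above and away from zero, it holds for every initial state and final observable, with finite-size corrections of surface order. The most probable value is unique and is given by the replica derivative of the free energy. For Haar gates of large local dimension, the free energy converges at every real replica index $q>-1$ to that of a random-cluster model with cluster weight $\Gamma(1+q)$.

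## I. Introduction

A repeatedly measured quantum system produces a random record, and the Born probability $p$ of that record is itself a random number. Gherardini [1] proposed to describe it by large-deviation (LD) theory, for noisy unitary dynamics interrupted by $m$ rank-one projective measurements. In that setting $p$ is a product of $m$ transition probabilities, and the zero of the rate function of $\ln p$ predicts its value in a single run. General quantum instruments were studied in [2,3]. In particular, Ref. [3] proves the full LD principle for $\ln p$ under a decoupling condition satisfied by stationary irreducible instruments. Recent work treats additive functionals in random environments [4,5]. In all these results the system is fixed and only time grows.

When a many-body system is measured locally, $p$ is no longer a product. It is the contraction of a tensor network with complex entries, and the dynamics can undergo a measurement-induced transition [6,7]. The quantity $-\ln p$ then serves as a free energy, whose density and replica derivative underlie the effective central charge [8,9]. Its distribution is known when each unitary is Haar random on the whole Hilbert space [10]. For local Haar gates, integer moments map to a Potts model at infinite local dimension [11,12], and Ref. [8] continues this mapping in the replica index. Large deviations of outcome counts have also been investigated [13]. To our knowledge, no LD principle for $\ln p$ in the thermodynamic limit of local circuits has been proved.

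In this paper we prove one, with no assumption on the entanglement phase and no analytic continuation. We use the method of Ruelle and Lanford [14], as in [3], but cut space-time in all directions. Rare measurement patterns provide exact cuts, and a dimension-free moment bound for a single gate controls the effect of interference.

## II. Model

Place qudits of dimension $d\ge2$ on $\mathbb Z^D$. Each time layer consists of gates on the pairs $\{z,z+e_i\}$ with $z_i\equiv\epsilon \pmod 2$, where $(i,\epsilon)$ runs cyclically through its $2D$ values. This brickwork is invariant under space-time translations in $(2D\mathbb Z)^{D+1}$. We keep the gates contained in a box
$$Q=[0,L_1)\times\dots\times[0,L_D)\times[0,m).$$
It has $n$ qudits, $V$ gates, and shortest side $\ell\ge2D$.

The gates are independent, with common law $\mu$ on $U(d^2)$. As in [1], they may be of the form $e^{-iH(\lambda)\tau}$ with a random parameter $\lambda$. We use two hypotheses, the second stronger than the first.

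**(A)** $\mathbb E_\mu|\langle j|U|i\rangle|^2>0$ for all two-qudit basis states $i,j$.

**(B)** The density of $\mu$ with respect to Haar measure lies between $1/M$ and $M$, for some $M\ge 1$.

Hypothesis (A) allows random Clifford gates, one-parameter noise, and any fixed gate without vanishing entries. Hypothesis (B) holds for Haar gates. It also holds when an isotropic white-noise Hamiltonian of any positive strength is added to a fixed one, since $\mu$ is then a translated heat kernel.

Every gate has two input legs and two output legs. A *link* joins two successive gates on the same qudit. It is *inner* if these gates are in consecutive layers, and is a *boundary link* otherwise. Legs that are not on inner links are *external*. There are $O(V/\ell)$ of them.

Each inner link is measured in the computational basis with probability $r\in(0,1]$, independently. The case $r=1$ gives the rank-one measurements of [1]. Boundary links are measured according to any fixed pattern. The system starts in a state $\rho_0$, and an observable $\Theta=\sum_\theta\theta\,\Pi_\theta$ is measured at the end.

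A *protocol* is a choice of $Q$, boundary pattern, $\rho_0$ and $\Theta$. It is *pinned* if $\rho_0$ is a basis state, $\Theta$ is the complete measurement in the product basis, and all boundary links are measured. All limits are taken along arbitrary sequences of protocols with $\ell\to\infty$, with no condition on the aspect ratio.

## III. Statistics of the record

Let $N$ be the number of measured links and $\vec o$ their outcomes. Let $T_{\vec o}$ be the time-ordered product of gates and projectors. The Born probability of the record, and its average over Haar gates, are
$$p=\mathrm{Tr}[\Pi_\theta T_{\vec o}\,\rho_0T_{\vec o}^\dagger],\qquad \bar p=d^{-N-n}\,\mathrm{Tr}\,\Pi_\theta .$$
We set $W=p/\bar p$, $X=\ln W$ and $Y=(N,X)$. The log-probability studied in [1] is
$$l\equiv\ln p=X-N\ln d+O(n).\tag{1}$$

Let $P$ be the joint law of the gates, the measurement locations and the record. Let $R$ be the same law with $\bar p$ in place of $p$, so that $dP=W\,dR$. Then
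$$0\le N\le2V,\qquad W\le d^{2V},\qquad P(X\le-u)\le e^{-u}.\tag{2}$$
The generating function is
$$Z(a,q)=\mathbb E_P\big[e^{aN}W^{q-1}\big]=\mathbb E_R\big[e^{aN}W^q;\,W>0\big].$$
For $a=(1-q)\ln d$ it equals, up to a factor $e^{O(n)}$, the circuit average of the replica sum $\sum_{\vec o,\theta}p^q$.

## IV. Large deviation principle

**Theorem 1.** *Assume (A). There is a convex function $I:\mathbb R^2\to[0,\infty]$ with compact level sets, depending only on $D,d,r,\mu$, with the following properties.*

*(i) For all protocols and every open set $G$,*
$$\liminf V^{-1}\ln P(Y/V\in G)\ge-\inf_G I .$$

*(ii) For pinned protocols and every closed set $G$,*
$$\limsup V^{-1}\ln P(Y/V\in G)\le-\inf_G I .$$

*(iii) For all protocols, all $a\in\mathbb R$ and all $q>0$, $V^{-1}\ln Z(a,q)$ converges to*
$$\Lambda(a,q)\equiv\sup_{\nu,\chi}\,[a\nu+(q-1)\chi-I(\nu,\chi)].\tag{3}$$

We use (3) to define $\Lambda$ on all of $\mathbb R^2$. Under (B), the restriction on the protocol disappears.

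**Theorem 2.** *Assume (B). Then (ii) holds for all protocols. The function $\Lambda(a,q)$ is finite exactly for $q>-1$, and there*
$$\left|\frac1V\ln Z(a,q)-\Lambda(a,q)\right|\le\frac{C_D\,(c_q+\ln M+|a|)}{\ell}.\tag{4}$$
*Here $C_D$ depends only on $D$, and $c_q$ only on $q$.*

Whenever (ii) holds, Eq. (1) and the contraction principle give the full LD principle for $l/V$:
$$P(l\approx Vx)\asymp e^{-VJ(x)},\qquad J(x)=\sup_t\,[\,tx-\Lambda(-t\ln d,\,1+t)\,].\tag{5}$$

### Most probable value

Convexity alone would allow $J$ to vanish on an interval. The next result excludes this at every measurement rate, including critical ones.

**Theorem 3.** *Assume (A). Then $\Lambda(0,q)$ is differentiable at $q=1$. Put*
$$\chi^\star=\partial_q\Lambda(0,1),\qquad l^\star=\chi^\star-2r\ln d .$$
*For each $\delta>0$ there is $c>0$ such that every protocol with $\ell$ large enough satisfies*
$$P\big(|l/V-l^\star|>\delta\big)\le e^{-cV}.\tag{6}$$

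The theorems are proved in Appendices II–V.

## V. Discussion

Equation (6) is the many-body version of the single-run prediction sought in [1]. With overwhelming probability $p=e^{V(l^\star+o(1))}$, whatever the initial state and final observable. By (2) and (6), the mean Shannon entropy of the record per gate converges to $-l^\star$. The thermodynamic limit and the replica limit $q\to1$ therefore commute for this quantity.

Under (B), the supremum in (5) runs over $t>-2$. Hence
$$\lim_{x\to-\infty}J(x)/|x|=2,$$
independently of $D,d,r$ and $\mu$. One unit of this slope comes from the probability that an amplitude is small, and the other from its Born weight.

## VI. A solvable example

Take Haar gates and write $\Lambda_d$ for $\Lambda$. Join two gates when they share an unmeasured inner link. This is bond percolation with parameter $1-r$. Let $\mathcal C$ be its number of clusters and $g(r)=\lim\mathbb E\,\mathcal C/V$.

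**Theorem 4.** *For all $a\in\mathbb R$ and $q>-1$,*
$$\lim_{d\to\infty}\Lambda_d(a,q)=\Lambda_\infty(a,q)\equiv\lim_{\ell\to\infty}\frac1V\ln\mathbb E\big[e^{aN}\,\Gamma(1+q)^{\mathcal C}\big].\tag{7}$$
*The rate function of $X/V$ converges locally uniformly to*
$$I_\infty(\chi)=\sup_{q>-1}[(q-1)\chi-\Lambda_\infty(0,q)].$$
*With $\gamma$ denoting Euler's constant,*
$$l^\star=-2r\ln d+(1-\gamma)\,g(r)+o(1)\qquad(d\to\infty).\tag{8}$$
*If $D=1$ and $r<1/3$, then $I_\infty$ has two affine segments. Their slopes are $q-1$, where $q$ runs over the two solutions of $\Gamma(1+q)=(1-r)^2/r^2$.*

The weight $q!$ at integer $q$ is due to [11,12], and the factor $1-\gamma$ appears in [8] through analytic continuation. Theorem 4 proves the formula for real $q$, with the thermodynamic limit taken before $d\to\infty$. The proof is in Appendix VI.

## VII. Conclusions

The log-probability of the record of a monitored circuit obeys an LD principle in the space-time volume, with a convex rate function and a single most probable value. As in [1], probabilities refer to the noise and the outcomes jointly. We have not proved an LD principle for a frozen noise realization, nor the upper bound (ii) for unpinned protocols under (A) alone. Whether the affine segments survive at finite $d$ is also left open.

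## Appendix

Constants $C$ may change from line to line. They never depend on the boxes or protocols.

### I. Cores and frame

For a box $Q$ with sides $b_i$, define its *cell* to have sides $2D\lceil b_i/2D\rceil+4D$. The cell contains a copy of $Q$, offset by $2D$ along every axis.

In a larger box $Q'$, place $K$ cells of the regular grid that starts at the origin. The gates of the copies of $Q$ form $K$ *cores*. All other gates form the *frame* $F$, so $V'=KV+|F|$. Primes refer to $Q'$.

The *rim* $F_0\subset F$ consists of the gates of $Q'$ that have an external leg. Because of the margins, no core is linked to another core or to the rim.

If all cells that fit are used, then
$$\limsup_{\ell'\to\infty}|F|/V'\le C_D/\ell.\tag{9}$$
If instead the sides of $Q$ are those of $Q'$ minus $6D$, a single cell fits and $|F|\le C_DV'/\ell'$.

### II. Proof of Theorem 1

**Lemma 1 (gluing).** *Assume (A). Take any protocol on $Q'$, a pinned protocol on $Q$, and open sets $G_1,\dots,G_K\subset\mathbb R^2$. Then*
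$$P'\Big(\mathrm{dist}\big(Y',\textstyle\sum_kG_k\big)\le C|F|\Big)\ge e^{-C|F|}\prod_kP(Y\in G_k).$$

*Proof.* By (A) there is $\eta>0$ with $\mu(|U_{ji}|^2\ge\eta)\ge\eta$ for all $i,j$.

Require that every inner link touching $F$ be measured. This has probability at least $r^{4|F|}$. A measured link is cut, and its outcome labels both ends. We restrict the labels as follows.

1. The external legs of core $k$ carry the labels of a record of the pinned protocol with $Y\in G_k$. These are the initial basis state, the final outcome, and the outcome of each boundary link on both of its legs.
2. Links going from $F\setminus F_0$ to another frame gate carry the label $0$.

The Born probability now factorizes:
$$p'=p_{\rm rim}\prod_{F\setminus F_0}|U_{ji}|^2\ \prod_kp_k .$$
Here $p_k$ is the pinned Born probability in core $k$, and $i,j$ are the labels of the gate concerned.

The factor $p_{\rm rim}$ is the outcome probability of the circuit formed by the rim, fed with $\rho_0$ and with fresh qudits in $|0\rangle$. This circuit has at most $d^{2|F_0|}$ outcomes, including $\theta$. We select the most probable one, so that $d^{-2|F_0|}\le p_{\rm rim}\le1$. This choice does not involve the cores or the gates of $F\setminus F_0$.

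Finally, require $|U_{ji}|^2\ge\eta$ for each gate in $F\setminus F_0$. Whatever its labels, integrating over such a gate contributes at least $\eta^2$. The total probability of the event is thus at least
$$(r^4d^{-2}\eta^2)^{|F|}\prod_kP(Y\in G_k).$$
On this event, $N'$ and $\ln p'$ differ from their sums over cores by $O(|F|)$. By (1), so does $X'$. ∎

**Definition of $I$ and proof of (ii).** Put
$$I(y)=-\lim_{\delta\downarrow0}\ \lim_{L\to\infty}\ \sup\ V^{-1}\ln P(|Y/V-y|<\delta),$$
where the supremum is over pinned protocols with $\ell\ge L$. This function is lower semicontinuous. A finite cover by small balls gives (ii) for compact sets. The bounds (2) give exponential tightness, which extends (ii) to closed sets.

**Proof of (i).** Let $I(y)<\infty$ and $\delta>0$. There are pinned protocols with arbitrarily large $\ell$ such that
$$P(|Y/V-y|<\delta)\ge e^{-V(I(y)+\delta)}.\tag{10}$$
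Apply Lemma 1 with every $G_k$ equal to the ball of radius $V\delta$ around $Vy$. For large $\ell$, Eq. (9) gives
$$\liminf_{\ell'\to\infty}\frac1{V'}\ln P'(|Y'/V'-y|<2\delta)\ge-I(y)-\delta-C/\ell .$$
Letting $\ell\to\infty$ and then $\delta\to0$ proves (i). Exponential tightness and (i) imply that the level sets of $I$ are compact.

**Convexity.** Take $y_1,y_2$ at which $I$ is finite. By (i), every sufficiently large pinned protocol satisfies (10) at both points. Repeat the preceding argument with $\lfloor K/2\rfloor$ balls around $Vy_1$, the others around $Vy_2$, and a pinned protocol on $Q'$. This gives
$$I\big(\tfrac{y_1+y_2}2\big)\le\tfrac12I(y_1)+\tfrac12I(y_2).$$
A lower semicontinuous midpoint-convex function is convex.

**Proof of (iii).** We use Varadhan's lemma [15, Theorem 4.3.1]. It states that an LD principle with compact level sets implies $V^{-1}\ln\mathbb Ee^{V\phi}\to\sup(\phi-I)$ for continuous $\phi$, provided $\mathbb Ee^{(1+\epsilon)V\phi}$ grows at most exponentially for some $\epsilon>0$.

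By (2), $Z(a,q)\le e^{CV}$ for every $q\ge0$. The proviso therefore holds for $q>0$, and (iii) follows for pinned protocols. For general protocols, the lower limit is at least $\Lambda$ by (i) alone [15, Lemma 4.3.4].

For the upper limit, let $k=O(V/\ell)$ be the number of external legs. Use
$$p\le\sum_{i,f}|\langle f|T_{\vec o}|i\rangle|^2,$$
and insert a resolution of the identity on each unmeasured boundary link. This gives $p\le d^{3k}\max p^{\rm pin}$. The maximum is over initial basis states and pinned records with the same inner outcomes.

Raise this inequality to the power $q>0$ and bound the maximum by the sum. The factors $\bar p$ and $e^{aN}$ differ from their pinned values by $e^{O(k)}$. Hence $Z\le e^{Ck}\max Z^{\rm pin}$, with the maximum over initial basis states. ∎

### III. Moments of a single gate

**Lemma 2.** *Let $U$ be Haar distributed on $U(s)$, with $s\ge4$. Let $\Phi(U)$ be a nonnegative Hermitian form in the entries of $U$, with $\mathbb E\Phi=1$. For every $q>-1$,*
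$$|\ln\mathbb E\,\Phi^q|\le c_q,$$
*where $c_q$ is independent of $s$ and $\Phi$.*

*Proof.* Diagonalizing the form writes $\Phi$ as a convex combination of terms $|\mathrm{Tr}\,AU|^2$ with $\mathrm{Tr}\,AA^\dagger=s$.

For $q\ge1$ or $q\le0$, convexity places $\mathbb E\Phi^q$ between $1$ and the largest value of $\mathbb E|\mathrm{Tr}\,AU|^{2q}$. For $0<q<1$, we have $1/\mathbb E\Phi^{-q}\le\mathbb E\Phi^q\le1$. It therefore suffices to bound the moments of $\zeta=\mathrm{Tr}\,AU$ from above.

By Haar invariance, we may take $A$ to be the unitary Fourier matrix times the diagonal matrix of its singular values. All its rows then have norm one. Each $a_j=(AU)_{jj}$ is thus distributed as $U_{11}$, so
$$\mathbb E|a_j|^{2q}=\frac{\Gamma(1+q)\Gamma(s)}{\Gamma(s+q)}.$$
Multiplying the columns of $U$ by independent uniform phases shows that $\zeta$ has the law of $\sum_ja_je^{i\alpha_j}$.

For a positive integer $k$, the phase average of $|\zeta|^{2k}$ is at most $k!\,(\sum_j|a_j|^2)^k$. Jensen's inequality then gives $\mathbb E|\zeta|^{2k}\le(k!)^2$. This bounds all positive moments.

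For $q=-t$ with $0<t<1$, we use the classical Bessel-function method for sums of random phases (see [16]). The phase average of $e^{i\,\mathrm{Re}(\bar w\zeta)}$ is $\prod_jJ_0(|wa_j|)$. There is $c>0$ such that
$$|J_0(x)|\le(1+cx^2)^{-1/4}.$$
Indeed, $J_0(x)=1-x^2/4+O(x^4)$ near zero, $|J_0(x)|<1$ for $x>0$, and $J_0(x)=O(x^{-1/2})$ at infinity. Hölder's inequality with $s$ equal exponents now gives
$$\big|\mathbb Ee^{i\,\mathrm{Re}(\bar w\zeta)}\big|\le\mathbb E\,(1+c|wa_1|^2)^{-s/4}.$$

Write
$$|\zeta|^{-2t}=\Gamma(t)^{-1}\int_0^\infty u^{t-1}e^{-u|\zeta|^2}du .$$
The factor $e^{-u|\zeta|^2}$ is the average of $e^{i\,\mathrm{Re}(\bar w\zeta)}$ over a complex Gaussian $w$ with $\mathbb E|w|^2=4u$. Integrating over $u$ first, we obtain
$$\mathbb E|\zeta|^{-2t}\le(4c)^{-t}\,\Gamma(1-t)^2\,\frac{\Gamma(s)\,\Gamma(s/4-t)}{\Gamma(s-t)\,\Gamma(s/4)} .$$
The right side is finite for $s\ge4$ and has a finite limit as $s\to\infty$. ∎

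### IV. Proof of Theorem 2

**Depolarizing the frame.** The Haar average of a gate is the channel $\mathcal D(\cdot)=\mathrm{Tr}(\cdot)\,\mathbb 1/d^2$. Replace every frame gate by $\mathcal D$. The network falls apart, and $W$ becomes
$$\hat W=\prod_k\hat W_k,\qquad\hat W_k=d^{\hat N_k}\hat p_k .\tag{11}$$
Here $\hat N_k$ counts the measured links touching core $k$. The factor $\hat p_k$ is the probability of their outcomes when incoming qudits are maximally mixed and outgoing ones are discarded.

The remaining factors cancel against $\bar p$. They are $1/d$ for each measured link within the frame, and $d^{-n}\mathrm{Tr}\,\Pi_\theta$ for the final measurement. Under $R$, the pairs $(\hat N_k,\hat W_k)$ are independent and identically distributed. Their law does not depend on the protocol on $Q'$, and $\mathbb E_R\hat W_k=1$.

The Born probability is a nonnegative Hermitian form in each gate, also after other gates have been replaced by $\mathcal D$. We may therefore apply Lemma 2, with $s=d^2$, to one frame gate at a time. Under (B), the average over the frame gates satisfies
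$$e^{-(c_q+\ln M)|F|}\,\hat W^q\le\mathbb E_FW^q\le e^{(c_q+\ln M)|F|}\,\hat W^q .\tag{12}$$
Taking $F$ to be all gates gives $\hat W=1$, and shows in particular that $W>0$ almost surely under $R$.

**The finite-size bound.** Put
$$\kappa=c_q+\ln M+2|a|,\qquad\varphi_Q=\ln\mathbb E_R\big[e^{a\hat N_1}\hat W_1^q\big].$$
Since $0\le N'-\sum_k\hat N_k\le2|F|$, Eq. (12) yields $|\ln Z'-K\varphi_Q|\le\kappa|F|$. Depolarizing the core itself gives $|\varphi_Q|\le2\kappa V$. Therefore
$$\left|\frac{\ln Z'}{V'}-\frac{\varphi_Q}{V}\right|\le3\kappa\,\frac{|F|}{V'} .\tag{13}$$

By (9), all limit points of $\ln Z'/V'$, along all sequences of protocols, lie within $3\kappa C_D/\ell$ of $\varphi_Q/V$. Since $\ell$ is arbitrary, there is a single finite limit. Varadhan's lemma for pinned protocols identifies it with $\Lambda(a,q)$. Its proviso holds because the range $q>-1$ is open.

Applying (13) once more, with the single-cell placement of Appendix I, proves (4) for $\ell\geq 8D$. For smaller $\ell$, use the bound $|\ln Z|\le\kappa V$, obtained by depolarizing all gates.

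**The threshold $q=-1$.** In a pinned protocol, keep only the event that all links are measured. Then $W=\prod d^2|U_{ji}|^2$, and so
$$\Lambda(a,q)\ge2\ln r-2|a|-\ln M+\ln\frac{d^{2q}\,\Gamma(1+q)\,\Gamma(d^2)}{\Gamma(d^2+q)} .$$
This diverges as $q\downarrow-1$. Convexity forces $\Lambda=\infty$ for $q\le-1$.

**The upper bound.** For all protocols and all $(a,q)$, we now have $\limsup V^{-1}\ln Z\le\Lambda$. Chernoff's inequality and exponential tightness give the LD upper bound with the Legendre transform of (3). This transform is $I$, because $I$ is convex and lower semicontinuous. ∎

### V. Proof of Theorem 3

Put $\psi(t)=\Lambda(0,1+t)$. By Theorem 1(iii), we can compute $\psi$ near zero with any protocol. Choose a maximally mixed $\rho_0$, unmeasured boundary links and a trivial $\Theta$. In this appendix $V,n,\ell$ refer to the large box.

Use cubic cells of side $b$, a large multiple of $2D$, and set $v=b^{D+1}$. Cells within distance $2b$ of the boundary are assigned to the frame. We still have $|F|/V\le C/b+o(1)$.

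**Step 1: comparison with a sum of local variables.** The factorization (11) holds for every $\mu$. Define
$$\xi_k=\ln\frac{1+\hat W_k}2\in[-\ln2,\,Cv],\qquad S=\sum_k\xi_k .$$
By the Cauchy–Schwarz inequality, the forms in Lemma 2 obey $\Phi\le s^2$. Thus $W\le d^{4|F|}\hat W$. Together with $K\le4|F|$, this gives
$$X\le S+C|F|,\qquad\mathbb E_Pe^{S-X}\le\mathbb E_Re^S=1 .\tag{14}$$

**Step 2: loss of purity.** We claim that $b$ layers of averaged dynamics take any state to a state $\sigma$ with
$$n^{-1}\ln\big(d^n\,\mathrm{Tr}\,\sigma^2\big)\le\epsilon_b+O(1/\ell),\qquad\epsilon_b=Ce^{-c\sqrt b}.\tag{15}$$
This is a purity version of the entropy growth under local noise found in [17].

An averaged inner link acts as $\Delta_r=(1-r)\,\mathrm{id}+r\Delta$, where $\Delta$ is complete dephasing. Write $\Delta_r=\Delta_{r'}^2$, with $(1-r')^2=1-r$, and attach one factor to each end of the link. A gate outside the rim becomes
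$$\Delta_{r'}^{\otimes2}\,\mathcal E\,\Delta_{r'}^{\otimes2},\qquad\mathcal E=\mathbb E_\mu[U\cdot U^\dagger].$$
This is a convex combination of unital channels, all of which are Hilbert–Schmidt contractions. One term is $\Delta^{\otimes2}\mathcal E\Delta^{\otimes2}$. It acts as the doubly stochastic matrix $\mathbb E_\mu|U_{ji}|^2$, whose entries are positive by (A). The dressed gate therefore multiplies the squared norm of a traceless operator by at most some $\omega\in(0,1)$.

In a given layer, all but $n_0=O(n/\ell)$ qudits belong to such gates. The others undergo unital channels. Let $f=d^n\sigma$ and $\|f\|^2=d^{-n}\mathrm{Tr}f^2$. Decompose $f=\sum_Bf_B$ orthogonally, where $B$ runs over sets of dressed gates. The component $f_B$ is traceless on each pair in $B$ and proportional to the identity on the other dressed pairs.

Reduced states have purity at most one, so $\|f_B\|^2\le d^{2|B|+n_0}$. For $0<\beta\le1$, Hölder's inequality bounds the squared norm after the layer by
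$$\sum_B\omega^{|B|}\|f_B\|^2\le\|f\|^{2(1-\beta)}\Big[d^{n_0}\big(1+d^2\omega^{1/\beta}\big)^{n/2}\Big]^\beta .$$
Thus $h=n^{-1}\ln\|f\|^2$ is mapped to at most
$$(1-\beta)h+\beta\big[d^2\omega^{1/\beta}+O(1/\ell)\big].$$
Initially $h\le\ln d$. Iterating $b$ times with $\beta=b^{-1/2}$ proves (15).

**Step 3: concentration of $S$.** The cells are arranged in time slabs of $b$ layers. Let $\bar\xi$ be the mean of $\xi_k$ when its slab receives the maximally mixed state. By causality and translation invariance, it is independent of $k$. We claim that for real $u$,
$$\ln\mathbb E_Pe^{u(S-K\bar\xi)}\le CV(u^2v+\epsilon_b)+o(V).\tag{16}$$

Colour the cells by their spatial indices modulo 3 and their time index modulo 2. By Hölder's inequality it suffices to treat one colour, with $u$ multiplied by a constant.

Condition on everything up to the end of slab $j-2$, and average over slab $j-1$. The state $\sigma$ entering slab $j$ satisfies (15).

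Let $\phi\ge0$ be a function of the gates, locations and outcomes in slab $j$. Its mean is $\mathrm{Tr}[\sigma\hat\phi]$, where $\phi\mapsto\hat\phi$ is a positive unital map. The Cauchy–Schwarz inequality and Kadison's inequality $\hat\phi^2\le\widehat{\phi^2}$ give
$$\mathbb E_\sigma\phi\le\big(d^n\,\mathrm{Tr}\,\sigma^2\big)^{1/2}\big(\mathbb E_{\rm mix}\,\phi^2\big)^{1/2}.$$

Cores of the same colour have disjoint backward light cones within the slab. Their variables $\xi_k$ are therefore independent for the maximally mixed input. Hoeffding's lemma gives
$$\mathbb E_{\rm mix}e^{2u(\xi_k-\bar\xi)}\le e^{Cu^2v^2}.$$
Apply these bounds slab by slab, starting from the last. Since $K\le CV/v$, Eq. (16) follows.

**Step 4: conclusion.** For $0<t\le1/2$, Eq. (14) and the Cauchy–Schwarz and Jensen inequalities give
$$\mathbb E_Pe^{tX}\le e^{Ct|F|}\,\mathbb E_Pe^{tS},\qquad\mathbb E_Pe^{-tX}\le\big(\mathbb E_Pe^{-2tS}\big)^{1/2}.$$
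Insert (16) and multiply. The terms containing $\bar\xi$ cancel, and we find
$$0\le\psi(t)+\psi(-t)\le C\,(t/b+t^2v+\epsilon_b).$$
Take $t=1/(bv)$ and let $b\to\infty$. Then $[\psi(t)+\psi(-t)]/t\to0$, so the convex function $\psi$ is differentiable at zero.

Chernoff's inequality and Theorem 1(iii) now show that $X/V$ concentrates exponentially at $\chi^\star$, for all protocols. Apart from $O(V/\ell)$ boundary links, $N$ is binomial, so $N/V$ concentrates exponentially at $2r$. Equation (1) gives (6). ∎

### VI. Proof of Theorem 4

**A fixed box.** Fix a pinned protocol and the measurement locations. Under $R$, the gates are independent of the labels, and
$$W=\prod_cW_c,\qquad W_c=d^{2v_c-u_c}|A_c|^2 .$$
Here cluster $c$ has $v_c$ gates, $u_c$ unmeasured links and amplitude $A_c$. The $W_c$ are independent, and by Haar invariance their laws do not depend on the labels.

The Weingarten formula [18] expresses the average of $k$ copies of a gate and $k$ copies of its conjugate as a sum over $\sigma,\tau\in S_k$. These permutations pair the input and the output indices, with weight $\mathrm{Wg}(\sigma^{-1}\tau)$. As $d\to\infty$,
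$$\mathrm{Wg}(\mathrm{id})\sim d^{-2k},\qquad\mathrm{Wg}(\pi)=O(d^{-2k-2|\pi|}),$$
where $|\pi|$ is the minimal number of transpositions in $\pi$.

An unmeasured link between permutations $\tau$ and $\sigma$ contributes $d^{k-|\sigma^{-1}\tau|}$. A labelled leg contributes $1$. A term of $\mathbb EW_c^k$ therefore tends to $1$ if all permutations in the cluster agree, and to $0$ otherwise.

Hence $\mathbb EW_c^k\to k!$, and $W_c$ converges in law to a standard exponential variable, whose $q$th moment is $\Gamma(1+q)$. Equation (12), applied to all gates, bounds every moment of $W$ of order greater than $-1$ uniformly in $d$. Thus $W^q$ is uniformly integrable, and
$$Z(a,q)\to\mathbb E\big[e^{aN}\Gamma(1+q)^{\mathcal C}\big]\qquad(d\to\infty).$$

**Exchange of limits.** For Haar gates $M=1$, so (4) is uniform in $d$. Therefore
$$\limsup_{d\to\infty}\Big|\Lambda_d(a,q)-V^{-1}\ln\mathbb E\big[e^{aN}\Gamma(1+q)^{\mathcal C}\big]\Big|\le\frac{C_D(c_q+|a|)}{\ell}.$$
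Letting $\ell\to\infty$ shows that both limits in (7) exist and agree.

**Rate function and most probable value.** The convex functions $\Lambda_d(0,\cdot)$ converge locally uniformly on $(-1,\infty)$. Their limit is at least $2\ln r+\ln\Gamma(1+q)$, so it diverges at $-1$ and grows superlinearly at infinity. For bounded $\chi$ and large $d$, the Legendre suprema are thus attained in a fixed compact interval. The rate functions consequently converge locally uniformly.

Changing one link changes $\mathcal C$ by at most one. The bounded-difference inequality gives
$$\ln\mathbb Ee^{\beta\mathcal C}=\beta\,\mathbb E\,\mathcal C+O(\beta^2V).$$
Hence $\Lambda_\infty(0,\cdot)$ is differentiable at $q=1$, with derivative $\Gamma'(2)g(r)=(1-\gamma)g(r)$. Derivatives of convex functions converge at a point where the limit is differentiable. This proves (8).

**Affine segments.** For $D=1$, the gates form a square lattice. Let $f(\alpha,\beta)$ be the random-cluster free energy per site, with weight $e^\alpha$ per open bond and $e^\beta$ per cluster. It is convex, and
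$$\Lambda_\infty(0,q)=2\ln r+f\Big(\ln\tfrac{1-r}r,\ \ln\Gamma(1+q)\Big).$$

For $e^\beta>4$, the free and wired measures differ at the self-dual point $\alpha=\beta/2$ [19]. Equivalently, $f$ is not differentiable in $\alpha$ there [20, Theorem 4.63]. It thus has a subgradient $(x_1,x_2)$ with $x_1\ne1$.

Planar duality gives
$$f(\alpha,\beta)=2\alpha-\beta+f(\beta-\alpha,\beta).$$
So $(2-x_1,\;x_2+x_1-1)$ is also a subgradient at that point. The second components differ, and $f$ therefore has a corner in $\beta$ as well.

If $r<1/3$, then $(1-r)^2/r^2>4$. The function $\Gamma(1+q)$ takes this value at exactly two points of $(-1,\infty)$, with nonzero derivative at both. Each is a corner of $\Lambda_\infty(0,\cdot)$, and gives an affine segment of $I_\infty$ with slope $q-1$. ∎
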